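\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\noun}[1]{\textsc{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\RP}{\mathcal{R}}
\newcommand{\bX}{\partial X}
\newcommand{\oX}{\overline{X}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A short count of closed geodesics]{A short count of closed geodesics
on rank one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a compact rank one manifold of nonpositive
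curvature has asymptotically $e^{ht}/(ht)$ free homotopy classes of closed
geodesics of length at most $t$. The dynamical input is the mixing property
of Knieper's measure. The proof uses no flow boxes, no entropy estimates and
no uniqueness theorem for the measure of maximal entropy.

We also reprove, by an elementary argument, that the singular classes grow at
a smaller exponential rate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Manifolds of rank one}
Throughout, $M$ is a closed connected Riemannian manifold of nonpositive
sectional curvature and of dimension at least two. A geodesic is
\textbf{regular} if every parallel Jacobi field along it is a multiple of its
velocity, and \textbf{singular} otherwise. We assume that $M$ has
\textbf{rank one}, that is, that some geodesic is regular. We write $h$ for
the topological entropy of the geodesic flow. It equals the growth rate of
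volume in the universal cover (\cite{Man}), and it is positive because
$\pi_1(M)$ contains a nonabelian free group (\cite[Section III.3]{Bal}).

\subsection{Reasons to look for another proof}
The existing proofs of Margulis' formula for these manifolds work inside one
small flow box around a regular vector. They count the returns of the box to
itself, and this involves estimating the measure of the components of an
intersection and controlling those near the boundary of the box. Entropy
theory is then used twice: to pass from one box to the whole manifold, through
the equidistribution of closed geodesics, and to discard the singular
geodesics.

All of these steps can be avoided. With suitable test functions, the
contribution of one deck transformation to a correlation is an explicit
integral, and its limit is found by bounded convergence. Mixing then gives the
distribution of the fundamental group at infinity
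(Theorem~\ref{thm:orbit}). We apply this to two functions. The first counts
the regular classes, and the second disposes of the singular ones.

\subsection{Statement of the result}
Let $P_t$ be the number of free homotopy classes of oriented closed geodesics
of length at most $t$. We will prove (Theorem~\ref{thm:main}) that
\[
P_t\sim\frac{e^{ht}}{ht},
\]
meaning that the ratio of the two sides tends to $1$ as $t\to\infty$. It makes
no difference whether iterates are counted.

Besides the basic geometry of Hadamard manifolds, we quote two facts from
Ballmann's book (Theorem~\ref{thm:ballmann}), Knieper's construction of the
measure of maximal entropy (Theorem~\ref{thm:knieper}) and Babillot's theorem
that this measure is mixing (Theorem~\ref{thm:babillot}). We assume no
estimate for the number of orbit points or of closed geodesics.

\section{History}

\subsection{Margulis' asymptotics}
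In negative curvature the formula is due to G.~A.~Margulis (\cite{Mar1},
\cite{Mar2}), who also found the method of deriving it from mixing.
T.~Roblin (\cite{Rob}) recast the method for CAT($-1$) spaces. He first shows
that the pairs $(\gamma^{-1}o,\gamma o)$, for $\gamma$ in the fundamental
group, equidistribute at infinity, and then deduces the statements about
closed geodesics.

\subsection{Beyond negative curvature}
For rank one manifolds, G.~Knieper constructed the measure of maximal entropy
and proved its uniqueness. He showed that the singular classes have smaller
exponential growth, and he determined $P_t$ up to a bounded factor
(\cite{Kni1}, \cite{Kni2}, \cite{Kni3}). For other approaches to these bounds
see \cite{BCFT} and \cite{GeYa}. M.~Babillot (\cite{Bab}) proved mixing.

The precise formula is the main theorem of R.~Gunesch's preprint \cite{Gun}.
R.~Ricks (\cite{Ric}) proved it for compact rank one locally CAT(0) spaces,
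using product boxes, the $\pi$-convergence theorem for the Tits metric and an
adaptation of Knieper's equidistribution argument. V.~Climenhaga, G.~Knieper
and K.~War (\cite{CKW}) modified this scheme to treat surfaces without
conjugate points, and W.~Wu (\cite{Wu}) extended it to rank one manifolds
without focal points.

\subsection{Sources of the present argument}
Our overall plan is Roblin's. G.~Link extended his theorem on orbit points to
rank one Hadamard spaces by estimates for shadows, cones and corridors, and
Theorem~\ref{thm:orbit} is equivalent to a special case of
\cite[Theorem B]{Lin}. That paper also announces work with J.-C.~Picaud
applying it to closed geodesics. P.-L.~Blayac and F.~Zhu (\cite{BlZh}) carried
out Roblin's plan for the rank one closed geodesics of convex projective
manifolds. In that setting the remaining classes are bounded in \cite{Bla} by
means of the uniqueness of the measure of maximal entropy.

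Lemma~\ref{lem:closing} is essentially \cite[Lemma III.3.2]{Bal}, and the
recurrence argument in Lemma~\ref{lem:null} is Knieper's
(\cite[Section 4]{Kni2}); we include their proofs. Obtaining a gap in growth
rates from submultiplicativity is a familiar device, and the last step of the
proof is Chebyshev's comparison from prime number theory. What we believe to
be new is the direct proof of Theorem~\ref{thm:orbit} with a single cutoff
function, and the way in which Section~\ref{sec:count} obtains the full count
from it, singular classes included, without entropy theory.

\section{Geometry and dynamics in nonpositive curvature}

\subsection{Review of asymptotic geometry}
Let $X$ be the universal cover of $M$ and $\Gamma$ the group of deck
transformations. Fix $o\in X$ and put $|\gamma|:=d(o,\gamma o)$. Let $\bX$ be
the sphere at infinity and $\oX:=X\cup\bX$. A unit vector $v\in SX$ has a base
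point $\pi v$ and determines a unit speed geodesic $c_v$ with endpoints
$v^\pm:=c_v(\pm\infty)$. The geodesic flow is $g^t$. The regular vectors form
an open set $\Reg\subset SX$ which is invariant under $\Gamma$, the flow and
$v\mapsto-v$. Its complement is $\Sing$. The following facts are standard
(\cite{Bal}, \cite[Part II]{BrHa}).

\begin{itemize}
\item[(F1)] The endpoints $v^\pm$ depend continuously on $v$, and the unit
vector at $x$ pointing to $z\in\oX\setminus\{x\}$ depends continuously on
$(x,z)$. Suppose that $(v_n)$ is bounded, $r_n\to\infty$, and $x_n$ stays at
bounded distance from $c_{v_n}(r_n)$. Then $x_n\to\eta$ if and only if
$v_n^+\to\eta$.

\item[(F2)] The function $b_z(x):=d(x,z)-d(o,z)$ extends continuously to
$(z,x)\in\oX\times X$. For $\xi\in\bX$, the \textbf{Busemann function} $b_\xi$
decreases at unit speed along every geodesic heading to $\xi$, and
\begin{equation}\label{eq:cocycle}
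b_\xi(\gamma x)=b_{\gamma^{-1}\xi}(x)+b_\xi(\gamma o).
\end{equation}

\item[(F3)] Two distinct geodesic lines with the same endpoints bound a flat
strip. Hence a regular geodesic is the only one joining its endpoints.

\item[(F4)] Every $\gamma\ne1$ has an \textbf{axis}, that is, a geodesic line
on which it acts by a translation. All axes of $\gamma$ have the same
endpoints and are translated by $\ell(\gamma):=\min_xd(x,\gamma x)$. Free
homotopy classes of closed geodesics correspond bijectively to the conjugacy
classes $[\gamma]\ne[1]$, and the geodesics in $[\gamma]$ have length
$\ell(\gamma)$.
\end{itemize}

\begin{defn}
An element $\gamma\ne1$, or its conjugacy class, is \textbf{regular} if
$\gamma$ has a regular axis, and \textbf{singular} otherwise. A regular element
has only one axis, which we call $A_\gamma$.
\end{defn}

\subsection{Regular pairs}
We use the following statements from \cite[Lemma III.3.1 and
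Theorem III.3.4]{Bal}.

\begin{thm}[Ballmann]\label{thm:ballmann}
{\rm(i)} Let $x$ be a point on a regular geodesic from $\xi$ to $\eta$, and let
$z_n\to\xi$ and $z_n'\to\eta$ in $\oX$. For large $n$ there is a geodesic $c_n$
from $z_n$ to $z_n'$, and $d(x,c_n)\to0$.

{\rm(ii)} Every orbit of $\Gamma$ in $\bX$ is dense.
\end{thm}

\begin{defn}
The set of \textbf{regular pairs} is $\RP:=\{(v^-,v^+):v\in\Reg\}$. For
$(\xi,\eta)\in\RP$ let $c_{\xi\eta}$ be the geodesic from $\xi$ to $\eta$, and
put
\[
\Delta(\xi,\eta):=-b_\xi(x)-b_\eta(x),\qquad x\in c_{\xi\eta}.
\]
By (F2) this does not depend on $x$.
\end{defn}

In Theorem~\ref{thm:ballmann}(i) the tangent vectors of $c_n$ converge as well,
by (F1). Since $\Reg$ is open, it follows that $\RP$ is open in
$\bX\times\bX$, that $c_{\xi\eta}$ and $\Delta(\xi,\eta)$ are continuous on
$\RP$, and that the \textbf{Hopf coordinates}
\[
v\mapsto\bigl(v^-,\,v^+,\,b_{v^+}(\pi v)\bigr)
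\]
are a homeomorphism from $\Reg$ onto $\RP\times\R$.

\subsection{Deck transformations near a regular pair}

\begin{defn}
Identify $\gamma\in\Gamma$ with $(\gamma^{-1}o,\gamma o)\in\oX\times\oX$. Then
\[
\oG:=\Gamma\cup(\bX\times\bX)
\]
is a compact metrizable space. In it, $\gamma_n\to(\xi,\eta)$ means that
$\gamma_n^{-1}o\to\xi$ and $\gamma_no\to\eta$, or equivalently that
$\gamma_n^{-1}\to(\eta,\xi)$.
\end{defn}

\begin{lemma}[Contraction]\label{lem:contract}
Suppose that $\gamma_n\to(\xi,\eta)$, that $\alpha_n\to\alpha$ in $\bX$, and
that $(\alpha,\eta)\in\RP$. Then
\[
\gamma_n^{-1}\alpha_n\to\xi
\qquad\text{and}\qquad
|\gamma_n|-b_{\alpha_n}(\gamma_no)\to\Delta(\alpha,\eta).
\]
\end{lemma}

\begin{proof}
Fix $x\in c_{\alpha\eta}$. By Theorem~\ref{thm:ballmann}(i), the ray from
$\gamma_no$ to $\alpha_n$ contains a point $x_n$ with $x_n\to x$. So the ray
from $o$ to $\gamma_n^{-1}\alpha_n$ passes at bounded distance from
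$\gamma_n^{-1}o$, and (F1) gives the first claim. The second follows from (F2)
and
\[
b_{\alpha_n}(\gamma_no)=b_{\alpha_n}(x_n)+d(x_n,\gamma_no)
=b_{\alpha_n}(x_n)+b_{\gamma_no}(x_n)+|\gamma_n|.\qedhere
\]
\end{proof}

\begin{lemma}[Closing]\label{lem:closing}
If $\gamma_n\to(\xi,\eta)\in\RP$, then $\gamma_n$ is regular for large $n$, the
endpoints of its axis converge to $\xi$ and $\eta$, and
$|\gamma_n|-\ell(\gamma_n)\to\Delta(\xi,\eta)$.
\end{lemma}

\begin{proof}
Choose closed discs $U,V\subset\bX$ around $\xi,\eta$ with
$U\times V\subset\RP$. By Lemma~\ref{lem:contract}, applied to $\gamma_n$ and
to $\gamma_n^{-1}$, we have $\gamma_n^{-1}\to\xi$ uniformly on $U$ and
$\gamma_n\to\eta$ uniformly on $V$. For large $n$, Brouwer's theorem therefore
gives fixed points $\xi_n\in U$ and $\eta_n\in V$ of $\gamma_n$, and these
converge to $\xi$ and $\eta$. By (F3), $\gamma_n$ preserves the oriented
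regular geodesic $c_{\xi_n\eta_n}$, which is thus its axis. Taking $x$ on this
axis in \eqref{eq:cocycle} gives $b_{\xi_n}(\gamma_no)=\pm\ell(\gamma_n)$.
Lemma~\ref{lem:contract} says that
$|\gamma_n|-b_{\xi_n}(\gamma_no)\to\Delta(\xi,\eta)$. So the sign is eventually
positive, and the last claim follows.
\end{proof}

\section{The measure of maximal entropy}

\subsection{Definition and mixing}
The measure $\mu$ below is the Patterson--Sullivan measure based at $o$.

\begin{thm}[Knieper {\cite{Kni1}, \cite[Sections 2 and 4]{Kni2}}]
\label{thm:knieper}
There is a finite nonzero Borel measure $\mu$ on $\bX$ such that
\begin{equation}\label{eq:conformal}
\int F\,d\mu=\int F(\gamma\beta)\,e^{-hb_\beta(\gamma^{-1}o)}\,d\mu(\beta)
\end{equation}
for all $\gamma\in\Gamma$ and all bounded Borel functions $F$. The measure $m$
on $SX$ which vanishes on $\Sing$ and is given in Hopf coordinates by
\begin{equation}\label{eq:m}
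dm=e^{h\Delta(\xi,\eta)}\,d\mu(\xi)\,d\mu(\eta)\,ds
\end{equation}
is invariant under $\Gamma$ and the flow. For a suitable scaling of $\mu$ it
descends to a probability measure on $SM$, the measure of maximal entropy.
\end{thm}

\begin{thm}[Babillot {\cite[Theorem 2]{Bab}}]\label{thm:babillot}
The geodesic flow on $SM$ is mixing for this probability measure.
\end{thm}

By \eqref{eq:m}, $m$ is invariant under $v\mapsto-v$. For
$f_1,f_2\in C_c(SX)$, apply mixing to the functions on $SM$ obtained by summing
$f_1(v)$ and $f_2(-v)$ over $\Gamma$. This gives
\begin{equation}\label{eq:mixing}
\lim_{t\to\infty}\sum_{\gamma\in\Gamma}\int f_1(v)\,f_2(-\gamma^{-1}g^tv)\,dm(v)
=\int f_1\,dm\int f_2\,dm.
\end{equation}

\subsection{A cutoff function and the singular endpoints}

\begin{lemma}\label{lem:cutoff}
There is a continuous function $u\ge0$ on $\bX\times\bX$, with support
contained in $\RP$, such that
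\begin{equation}\label{eq:u}
\int u(\alpha,\eta)\,d\mu(\alpha)=1\qquad\text{for every }\eta\in\bX.
\end{equation}
\end{lemma}

\begin{proof}
The support of $\mu$ is closed, the projection of $\RP$ to the second factor is
open, and both are nonempty and $\Gamma$-invariant. By
Theorem~\ref{thm:ballmann}(ii), both equal $\bX$. So for each $\eta_0$ there is
a nonnegative function in $C_c(\RP)$ whose integral over the first variable is
positive for $\eta$ near $\eta_0$. Add finitely many of these to make the
integral positive for all $\eta$, and divide by it.
\end{proof}

\begin{lemma}\label{lem:null}
The $\sigma$-compact set $E:=\{w^+:w\in\Sing\}$ satisfies $\mu(E)=0$.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, for $m$-almost every $v\in\Reg$ there are
$t_n\to\infty$ and $\gamma_n\in\Gamma$ with $\gamma_ng^{t_n}v\to v$. Take such
a $v$ and any $w$ with $w^+=v^+$. The distance $d(c_v(t),c_w(t))$ is bounded
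for $t\ge0$. Hence a subsequence of $\gamma_ng^{t_n}w$ converges to a vector
$w'$ for which $d(c_v(t),c_{w'}(t))$ is bounded on all of $\R$. By (F3), $w'$
is regular. Since $\Reg$ is open and invariant, $w$ is regular too. Thus
$v^+\notin E$. By \eqref{eq:m}, the set $\RP\cap(\bX\times E)$ is therefore
null for $\mu\otimes\mu$. The integral of $u$ over this set is $\mu(E)$, by
\eqref{eq:u}.
\end{proof}

\subsection{Distribution of the group at infinity}
Let $\nu$ be the measure on $\oG\times\R$ which is carried by
$\bX\times\bX\times\R$ and given there by
\[
d\nu:=e^{-hs}\,d\mu(\xi)\,d\mu(\eta)\,ds.
\]

\begin{thm}[Distribution of $\Gamma$ at infinity]\label{thm:orbit}
Let $\Phi$ be a bounded Borel function on $\oG\times\R$ which vanishes on
$\oG\times(-\infty,a)$ for some $a\in\R$ and is continuous at $\nu$-almost
every point. Then
\begin{equation}\label{eq:orbit}
\lim_{t\to\infty}e^{-ht}\sum_{\gamma\in\Gamma}\Phi(\gamma,t-|\gamma|)
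=\int\Phi\,d\nu.
\end{equation}
\end{thm}

\begin{proof}
We first treat
\begin{equation}\label{eq:product}
\Phi(z,z',s)=q(z)\,p(z')\,\kappa(s),\qquad\kappa=\varphi*\psi,
\end{equation}
where $p,q\in C(\oX)$ and $\varphi,\psi\in C_c(\R)$. The function
\[
f_{p,\varphi}(v):=u(v^-,v^+)\,p(v^+)\,\varphi\bigl(b_{v^+}(\pi v)\bigr)\,
e^{hb_{v^-}(\pi v)}
\]
is continuous with compact support in $\Reg$. By \eqref{eq:m} and \eqref{eq:u},
its $m$-integral is $\int p\,d\mu\cdot\int\varphi(s)e^{-hs}\,ds$. For $t\ge0$
put
\[
J(\gamma,t):=e^{ht}\int f_{p,\varphi}(v)\,f_{q,\psi}(-\gamma^{-1}g^tv)\,dm(v).
\]
Then \eqref{eq:mixing} says that
\begin{equation}\label{eq:sumJ}
\lim_{t\to\infty}e^{-ht}\sum_{\gamma\in\Gamma}J(\gamma,t)=\int\Phi\,d\nu.
\end{equation}
Since the supports are compact, there is a constant $C$ such that $J(\gamma,t)$
and $\Phi(\gamma,t-|\gamma|)$ both vanish when $\bigl|t-|\gamma|\bigr|>C$.

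\smallskip
\emph{Step 1: a formula for $J$.}
Write the Hopf coordinates of $v$ as $(\alpha,\gamma\beta,s)$, and put
$w:=-\gamma^{-1}g^tv$, $x:=\pi v$ and $y:=\pi w$. Then
\[
w^-=\beta,\qquad w^+=\gamma^{-1}\alpha,\qquad
c_v(t)=\gamma y,\qquad c_w(t)=\gamma^{-1}x.
\]
By \eqref{eq:cocycle},
$b_{\gamma\beta}(x)+b_\beta(\gamma^{-1}o)=b_\beta(\gamma^{-1}x)=b_\beta(y)+t$.
So \eqref{eq:m} and \eqref{eq:conformal} give
\[
dm(v)=e^{-ht}\,e^{-hb_\alpha(x)}\,e^{-hb_\beta(y)}\,
d\mu(\alpha)\,d\mu(\beta)\,ds,
\]
and these three exponentials cancel the three in $J$. By \eqref{eq:cocycle}
again, the last Hopf coordinate of $w$ is
\[
b_{\gamma^{-1}\alpha}(y)=b_\alpha(x)+t-b_\alpha(\gamma o)=t-\rho-s,
\qquad\rho:=b_\alpha(\gamma o)+\Delta(\alpha,\gamma\beta).
\]
Integrating over $s$, we obtain
\begin{equation}\label{eq:J}
J(\gamma,t)=\iint u(\alpha,\gamma\beta)\,u(\beta,\gamma^{-1}\alpha)\,
p(\gamma\beta)\,q(\gamma^{-1}\alpha)\,\kappa(t-\rho)\,
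d\mu(\alpha)\,d\mu(\beta),
\end{equation}
where the integrand is zero if $(\alpha,\gamma\beta)\notin\RP$.

\smallskip
\emph{Step 2: the limit of $J$.}
Suppose that $\gamma_n\to(\xi,\eta)$ and $t_n-|\gamma_n|\to r\in\R$. We claim
that, for every $(\alpha,\beta)$, the integrand of $J(\gamma_n,t_n)$ in
\eqref{eq:J} converges to
\[
u(\alpha,\eta)\,u(\beta,\xi)\,p(\eta)\,q(\xi)\,\kappa(r).
\]
If $(\alpha,\eta)$ and $(\beta,\xi)$ both lie in $\RP$, then
Lemma~\ref{lem:contract}, applied to $\gamma_n$ and to $\gamma_n^{-1}$, gives
$\gamma_n^{-1}\alpha\to\xi$, $\gamma_n\beta\to\eta$ and
$\rho_n-|\gamma_n|\to0$. The claim follows in this case.

Otherwise the asserted limit is zero, and we show that the integrand vanishes
for large $n$. If it does not, then along a subsequence there are vectors
$v_n\in\supp f_{p,\varphi}$ and $w_n\in\supp f_{q,\psi}$ related as in Step~1.
The points $c_{v_n}(t_n)$ and $c_{w_n}(t_n)$ are at bounded distance from
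$\gamma_no$ and $\gamma_n^{-1}o$, respectively. By (F1), $v_n^+\to\eta$ and
$w_n^+\to\xi$. Since $v_n^-=\alpha$ and $w_n^-=\beta$, both $(\alpha,\eta)$ and
$(\beta,\xi)$ lie in $\supp u\subset\RP$. This contradiction proves the claim.

Bounded convergence and \eqref{eq:u} now give
$J(\gamma_n,t_n)\to\Phi(\xi,\eta,r)$. Since $\oG\times[-C,C]$ is compact and
$\Phi$ is continuous, it follows that
\begin{equation}\label{eq:uniform}
\lim_{t\to\infty}\ \sup_{\gamma\in\Gamma}\,
\bigl|J(\gamma,t)-\Phi(\gamma,t-|\gamma|)\bigr|=0.
\end{equation}

\smallskip
\emph{Step 3: summation.}
Take $p=q=1$ and $\varphi,\psi\ge0$ with $\kappa\ge2$ on $[0,1]$. Then
$J\ge0$, and \eqref{eq:uniform} gives $J(\gamma,t)\ge1$ whenever $t$ is large
and $t-1\le|\gamma|\le t$. By \eqref{eq:sumJ} there are $O(e^{ht})$ such
$\gamma$. As $h>0$, there is a constant $C'$ with
\begin{equation}\label{eq:apriori}
\#\{\gamma:|\gamma|\le t\}\le C'e^{ht}\qquad\text{for all }t.
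\end{equation}
For any $\Phi$ as in \eqref{eq:product}, the errors in \eqref{eq:uniform}
therefore add up to $o(e^{ht})$, and \eqref{eq:sumJ} yields \eqref{eq:orbit}.

Finally, consider the measures
$\nu_t:=e^{-ht}\sum_\gamma\delta_{(\gamma,t-|\gamma|)}$. By
\eqref{eq:apriori},
\[
\nu_t\bigl(\oG\times[s,\infty)\bigr)\le C'e^{-hs}\qquad\text{for all }s,t.
\]
Every function in $C_c(\oG\times\R)$ is a uniform limit of linear combinations
of functions \eqref{eq:product} supported in a fixed compact set. Hence
$\nu_t\to\nu$ vaguely. The same bound prevents mass from escaping to
$s=+\infty$, so the restrictions to $\oG\times[a-1,\infty)$ converge weakly as
finite measures. The portmanteau theorem gives \eqref{eq:orbit} for all $\Phi$
in the statement.
\end{proof}

\section{Counting closed geodesics}\label{sec:count}

Fix $\chi\in C_c(X)$ with $\chi\ge0$ and $\sum_\gamma\chi\circ\gamma=1$. Put
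$K:=\supp\chi$, so that $\Gamma K=X$, and choose $R$ with $d(o,x)\le R$ for all
$x\in K$.

\subsection{Counting regular classes with weights}
Let $\gamma$ be regular. Its centralizer $Z$ preserves the unique axis
$A_\gamma$ and its orientation, so it acts on $A_\gamma$ freely and discretely
by translations. Hence $Z$ is infinite cyclic, and $\gamma=\gamma_0^k$ with
$k\ge1$ for one of its generators $\gamma_0$, which is again regular.

\begin{defn}
The \textbf{prime period} of a regular element $\gamma$ is
$\ell_0(\gamma):=\ell(\gamma_0)$. Put
\[
L_t:=\sum_{[\gamma]\text{ regular},\ \ell(\gamma)\le t}\ell_0(\gamma).
\]
\end{defn}

\begin{prop}[The weighted count]\label{prop:regular}
$L_t\sim e^{ht}/h$.
\end{prop}

\begin{proof}
Define $W:\oG\to[0,2R]$ by the arclength integrals
\[
W(\gamma):=\int_{A_\gamma}\chi\quad(\gamma\text{ regular}),\qquad
W(\xi,\eta):=\int_{c_{\xi\eta}}\chi\quad((\xi,\eta)\in\RP),
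\]
and by $W:=0$ elsewhere. Parametrize the axis of a regular $\gamma$ as $c$.
The conjugates of $\gamma$ are indexed by $\Gamma/Z$, so
\[
\sum_{\gamma'\in[\gamma]}W(\gamma')
=\sum_{\delta\in\Gamma/Z}\int_\R\chi(\delta c(s))\,ds
=\sum_{\delta\in\Gamma}\int_0^{\ell_0(\gamma)}\chi(\delta c(s))\,ds
=\ell_0(\gamma).
\]
Put $\Delta(\gamma):=|\gamma|-\ell(\gamma)$, and for $z\in\oG$ let
\[
\Phi(z,s):=
\begin{cases}
W(z)&\text{if }W(z)\ne0\text{ and }s\ge-\Delta(z),\\
0&\text{otherwise.}
\end{cases}
\]
Then $L_t=\sum_\gamma\Phi(\gamma,t-|\gamma|)$.

We check the hypotheses of Theorem~\ref{thm:orbit}. If $W(z)\ne0$, then the
geodesic belonging to $z$ meets $K$, and so $\Delta(z)\le2R$. Thus $\Phi$
vanishes for $s<-2R$. By Lemma~\ref{lem:null}, it remains to examine continuity
at points $(\xi,\eta,s)$ with $\eta\notin E$. There are two cases.

Suppose that $(\xi,\eta)\in\RP$. By Lemma~\ref{lem:closing} and the continuity
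of $c_{\xi\eta}$, both $W$ and $\Delta$ are continuous at this point of $\oG$.
So $\Phi$ is continuous at $(\xi,\eta,s)$ for all $s\ne-\Delta(\xi,\eta)$.

Suppose that $(\xi,\eta)\notin\RP$. As $\eta\notin E$, no geodesic joins $\xi$
to $\eta$. We claim that $W$ vanishes near $(\xi,\eta)$. If not, there are
$z_n\to(\xi,\eta)$ whose geodesics $c_n$ have $c_n(0)\in K$. The endpoints of
$c_n$ converge to $(\xi,\eta)$. This is trivial for $z_n\in\RP$. For
$z_n=\gamma_n\in\Gamma$ it follows from (F1), because $\gamma_n^{\pm1}o$ is
within $R$ of $c_n(\pm\ell(\gamma_n))$ and $\ell(\gamma_n)\to\infty$. A limit
of the $c_n$ then joins $\xi$ to $\eta$, a contradiction.

Theorem~\ref{thm:orbit} and \eqref{eq:m} now give
\[
\lim_{t\to\infty}e^{-ht}L_t
=\frac1h\int_{\RP}We^{h\Delta}\,d(\mu\otimes\mu)
=\frac1h\int_{SX}\chi\circ\pi\,dm=\frac1h.\qedhere
\]
\end{proof}

\subsection{Bounding the singular classes}

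\begin{prop}[Few singular classes]\label{prop:singular}
There is $h'<h$ such that the number of singular classes $[\gamma]$ with
$\ell(\gamma)\le t$ is $O(e^{h't})$.
\end{prop}

\begin{proof}
We may assume $\Sing\ne\emptyset$. Let $\Sigma_t$ be the set of
$\gamma\in\Gamma$ for which there are $v\in\Sing$ and $r\in[0,t]$ with
\[
c_v(0)\in K\qquad\text{and}\qquad c_v(r)\in\gamma K.
\]
Every singular class of length at most $t$ has a member whose axis meets $K$,
and this member lies in $\Sigma_t$. So it suffices to bound $\#\Sigma_t$.

Let $S$ be the closure of $\bigcup_t\Sigma_t$ in $\oG$. Suppose that
$\gamma_n\in\bigcup_t\Sigma_t$ converges to $(\xi,\eta)$, and let $v_n$ be the
corresponding singular vectors. By (F1), $v_n^+\to\eta$. The $v_n$ lie in a
compact subset of $\Sing$, so $\eta\in E$. By Lemma~\ref{lem:null}, the closed
set $S\times[-2R,\infty)$ is therefore $\nu$-null, and Theorem~\ref{thm:orbit}
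applies to its indicator function. Since $|\gamma|\le t+2R$ on $\Sigma_t$, we
get $\#\Sigma_t=o(e^{ht})$. In particular there are $T>0$ and $h'\in(0,h)$ with
$\#\Sigma_T\le e^{h'T}$.

Next we show that $\Sigma_{t_1+t_2}\subset\Sigma_{t_1}\Sigma_{t_2}$. Given
$\gamma\in\Sigma_{t_1+t_2}$, with $v$ and $r$ as above, write $r=r_1+r_2$ with
$r_i\in[0,t_i]$, and choose $\delta\in\Gamma$ with $c_v(r_1)\in\delta K$. Then
$\delta\in\Sigma_{t_1}$, and the singular vector $\delta^{-1}g^{r_1}v$ shows
that $\delta^{-1}\gamma\in\Sigma_{t_2}$. Consequently
\[
\#\Sigma_t\le(\#\Sigma_T)^{\lceil t/T\rceil}\le e^{h'(t+T)}.\qedhere
\]
\end{proof}

\begin{remark}
The bound $o(e^{ht})$ alone would not suffice, because the main term is of
order $e^{ht}/t$. Nor does the weighting of Proposition~\ref{prop:regular}
supply the missing factor $t$: a singular element can have a large centralizer,
and then few of its conjugates need have an axis near $o$.
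\end{remark}

\subsection{Proof of the main result}

\begin{thm}[Asymptotic number of closed geodesics]\label{thm:main}
Let $M$ be a closed connected rank one manifold of nonpositive curvature and
dimension at least two, and let $h$ be the topological entropy of its geodesic
flow. The number $P_t$ of free homotopy classes of oriented closed geodesics of
length at most $t$ satisfies
\[
P_t\sim\frac{e^{ht}}{ht}\qquad\text{as }t\to\infty.
\]
The same holds if one omits the singular classes, the classes of proper powers,
or both.
\end{thm}

\begin{proof}
Let $P_t'$ be the number of regular classes of length at most $t$, and let
$\ell_*>0$ be the length of a shortest closed geodesic. Then
$P_t'\le L_t/\ell_*$. Fix $\lambda\in[1/2,1)$. A regular class with
$\ell\le t$ and $\ell_0\le\lambda t$ has the form $[\gamma_0^k]$, where
$[\gamma_0]$ is a regular class of length at most $\lambda t$ and
$1\le k\le t/\ell_*$. By Proposition~\ref{prop:regular}, the number of such
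classes is at most
\begin{equation}\label{eq:short}
\frac{t}{\ell_*}\,P'_{\lambda t}=O\bigl(te^{\lambda ht}\bigr).
\end{equation}
Each of the other classes counted by $P_t'$ contributes more than $\lambda t$
to $L_t$, and no class contributes more than $t$. Hence
\[
\frac{L_t}{t}\le P_t'\le\frac{L_t}{\lambda t}+O\bigl(te^{\lambda ht}\bigr).
\]
By Proposition~\ref{prop:regular}, the lower and upper limits of
$hte^{-ht}P_t'$ lie in $[1,1/\lambda]$. Letting $\lambda\to1$ gives
$P_t'\sim e^{ht}/(ht)$. By Proposition~\ref{prop:singular},
$P_t-P_t'=O(e^{h't})$, so $P_t\sim e^{ht}/(ht)$ as well. Finally, a regular
proper power of length at most $t$ has $\ell_0\le t/2$, so these classes are
negligible by \eqref{eq:short}.
\end{proof}

\end{document}
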